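# A short proof that the hexagonal lattice maximizes the minimum of Gaussian lattice sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bétermin, Faulhuber and Steinerberger proved that, among planar lattices of density one, the hexagonal lattice uniquely maximizes the minimum of a periodized Gaussian of any width. We give a short proof by symmetrization. It treats all widths at once and needs no tail estimates or numerical computation.

## 1. Introduction

Fix $\alpha>0$. For a lattice $\Lambda\subset\mathbb R^2=\mathbb C$, put
$$E_\Lambda(z)=\sum_{\lambda\in\Lambda}e^{-\pi\alpha|\lambda+z|^2}.$$
For $\tau=x+iy$ with $y>0$, put
$$\Lambda_\tau=y^{-1/2}(\mathbb Z+\tau\mathbb Z),\qquad m(\tau)=\min_z E_{\Lambda_\tau}(z).$$
The hexagonal lattice of density one is $\Lambda_\rho$, where $\rho=\frac12+i\frac{\sqrt3}{2}$.

**Theorem** ([BFS, Theorem 1.1]). *For every $\alpha>0$ and every lattice $\Lambda\subset\mathbb R^2$ of density one,*
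$$\min_z E_\Lambda(z)\le \min_z E_{\Lambda_\rho}(z),$$
*with equality if and only if $\Lambda$ is a rotation of $\Lambda_\rho$.*

### Previous work

Montgomery [M] proved that the hexagonal lattice minimizes $\max_zE_\Lambda(z)=E_\Lambda(0)$. The minimum is harder to study, because its location generally depends on both $\Lambda$ and $\alpha$; see [BMVZ]. Baernstein [B] located it for the hexagonal lattice, and Burchard and Martínez [BM] gave another proof of this. Critical points for general lattices are studied by Chen, Long and Zhang [CLZ].

The only proof of the Theorem known to me is that of Bétermin, Faulhuber and Steinerberger [BFS], which is also the source quoted in the recent paper [LW]. It uses Baernstein's theorem to replace the minimum by the value at an explicit test point, and reduces to two series with $\alpha\ge1$. For each series it proves monotonicity in $x$ by case-by-case estimates. It then studies the line $x=\frac12$ through second derivatives and tail bounds, with numerical verification for $\alpha\le6$ in one series and $\alpha\le5$ in the other.

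### What is new

Our proof rests on the following inequality for the minimum itself.

**Proposition (shear inequality).** *If $y\ge\frac12$ and $x\notin\frac12+\mathbb Z$, then*
$$m(x+iy)<m(\tfrac12+iy).$$

Replacing $x$ by $\frac12$ is Steiner symmetrization of the triangle with vertices $0,1,\tau$. The range $y\ge\frac12$ is wide enough to apply the Proposition to two different sides of an optimal triangle, which must therefore be equilateral. This removes the analysis on the line $x=\frac12$, the longest part of [BFS]. The Proposition itself follows from the Jacobi triple product and convexity. We use no result from the papers cited above.

Several ideas are borrowed. Symmetrizing a triangle with respect to different sides is classical; see Pólya and Szegő [PS]. Summing over lattice rows and applying the product formula to each row follows [M]. Testing on the perpendicular bisector of a side follows [BFS]. Writing the hexagonal theta series as the constant term of a product of three theta functions is a standard $q$-series device; see [A]. I claim no priority for the statement of the auxiliary Lemma 1.

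## 2. Classical facts and notation

We use three textbook facts.

**Reduction of lattices.** Every lattice of density one is a rotation of some $\Lambda_\tau$ with $|x|\le\frac12$ and $|\tau|\ge1$. Moreover $\Lambda_{\tau+1}=\Lambda_\tau$, and $\Lambda_{-1/\tau}=(|\tau|/\tau)\Lambda_\tau$ is a rotation of $\Lambda_\tau$.

**Poisson summation.** For $t>0$ and $u\in\mathbb R$,
$$\theta_t(u):=\sum_{n\in\mathbb Z}e^{-\pi tn^2}e^{2\pi inu}=t^{-1/2}\sum_{n\in\mathbb Z}e^{-\pi(n+u)^2/t}.\tag{1}$$
For a planar lattice $\Lambda$ of density one with dual lattice $\Lambda^*$,
$$\alpha E_\Lambda(z)=\sum_{\mu\in\Lambda^*}e^{-\pi|\mu|^2/\alpha}e^{2\pi i\langle\mu,z\rangle}.\tag{2}$$

**Jacobi's triple product.** For $0<q<1$ and $\zeta\in\mathbb C\setminus\{0\}$,
$$\sum_{n\in\mathbb Z}q^{n^2}\zeta^n=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}\zeta)(1+q^{2n-1}\zeta^{-1}).\tag{3}$$

Taking $q=e^{-\pi t}$ and $\zeta=e^{2\pi iu}$ in (3) gives, with a constant $c_t>0$,
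$$\theta_t(u)=c_tP_t(\cos2\pi u),\qquad P_t(\xi)=\prod_{n\ge1}\bigl(1+p_n(t)\xi\bigr),\qquad p_n(t)=\frac1{\cosh((2n-1)\pi t)}.\tag{4}$$
The numbers $p_n(t)$ lie in $(0,1)$, are summable in $n$, and decrease in $t$.

Write $F_\tau(u,v)=E_{\Lambda_\tau}\bigl(y^{-1/2}(u+iyv)\bigr)$. Summing over each horizontal row of the lattice by (1), we obtain
$$F_\tau(u,v)=\sqrt t\,\sum_{l\in\mathbb Z}e^{-\pi\alpha y(l+v)^2}\,\theta_t(u+lx),\qquad t=\frac y\alpha.\tag{5}$$
This function is jointly continuous in $(\tau,u,v)$ and has periods $(1,0)$ and $(x,1)$ in $(u,v)$. Hence $m(\tau)=\min_{[0,1]^2}F_\tau$ is continuous in $\tau$.

## 3. The shear inequality

We first show that the minimum for the symmetrized lattice lies on a symmetry axis.

**Lemma 1.** *If $y\ge\frac12$, then $F_{1/2+iy}$ attains its minimum at a point $(\frac12,v)$ with $0\le v\le\frac12$.*

*Proof.* Let $t=y/\alpha$ and $s=1/(4\alpha y)$. The hypothesis says that $s\le t$. Separating even and odd $l$ in (5) and using (1),
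$$F_{1/2+iy}(u,v)=\sqrt{st}\,\Bigl[\theta_t(u)\,\theta_s(\tfrac v2)+\theta_t(u+\tfrac12)\,\theta_s(\tfrac v2+\tfrac12)\Bigr].$$
Put $\xi=-\cos2\pi u$ and $\eta=\cos\pi v$. By (4), we must minimize
$$H(\xi,\eta)=P_t(-\xi)P_s(\eta)+P_t(\xi)P_s(-\eta)$$
over $[-1,1]^2$. Write $P_t(\pm\xi)=R_t(\xi)e^{\pm V_t(\xi)}$, where
$$R_t(\xi)=\prod_{n\ge1}\sqrt{1-p_n(t)^2\xi^2},\qquad V_t(\xi)=\sum_{n\ge1}\operatorname{artanh}\bigl(p_n(t)\xi\bigr).$$
Then
$$H(\xi,\eta)=2R_t(\xi)R_s(\eta)\cosh\bigl(V_t(\xi)-V_s(\eta)\bigr).$$
The functions $R_t,R_s$ are positive, even, and strictly decreasing on $[0,1]$. The functions $V_t,V_s$ are continuous, odd, and strictly increasing. Also $V_t(1)\le V_s(1)$, because $s\le t$.

Since $H(|\xi|,|\eta|)\le H(\xi,\eta)$, there is a minimizer $(\xi,\eta)\in[0,1]^2$. Suppose that $\xi<1$.

- If $\eta<1$, increase both $\xi$ and $\eta$ slightly, keeping $V_t(\xi)-V_s(\eta)$ fixed. This strictly decreases $H$.
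- If $\eta=1$, then $V_t(\xi)<V_t(1)\le V_s(\eta)$. Increasing $\xi$ slightly decreases both $R_t(\xi)$ and the hyperbolic cosine, so it strictly decreases $H$.

Both cases contradict minimality. Thus $\xi=1$ and $\eta\in[0,1]$, and these values are attained at $u=\frac12$ and some $v\in[0,\frac12]$. ∎

**Lemma 2.** *Let $0<q<1$, $0\le v\le\frac12$ and $w_l=q^{(l+v)^2}$. For real $x\notin\frac12+\mathbb Z$,*
$$\sum_{l\in\mathbb Z}w_l\cos2\pi lx>\sum_{l\in\mathbb Z}(-1)^lw_l.$$

*Proof.* By evenness and periodicity, assume $0\le x<\frac12$. For $|\zeta|=1$, apply (3) with $q^{-2v}\zeta$ in place of $\zeta$:
$$W(\zeta):=\sum_{l\in\mathbb Z} w_l\zeta^{-l}=C\,(1+r_1\zeta)(1+r_2\bar\zeta)(1+r_3\zeta)(1+r_4\bar\zeta)\cdots.$$
Here $C>0$ is independent of $\zeta$, and $r_{2n-1}=q^{2n-1-2v}$, $r_{2n}=q^{2n-1+2v}$. Since $0\le v\le\frac12$,
$$1\ge r_1\ge r_2\ge r_3\ge\cdots>0,\qquad r_2<1,\qquad \sum_j r_j<\infty.$$

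Take $\zeta=e^{2\pi ix}$. We must show that $\operatorname{Re}W(\zeta)>W(-1)$. Since $\operatorname{Im}\zeta\ge0$, the argument of $1+r\zeta$ is nondecreasing in $r\in[0,1]$. So the angles $\varphi_j=\arg(1+r_j\zeta)$ satisfy $\frac\pi2>\varphi_1\ge\varphi_2\ge\cdots$ and tend to $0$. An argument of $W(\zeta)$ is the alternating sum
$$\varphi_1-\varphi_2+\varphi_3-\cdots\in[0,\varphi_1].$$
Therefore
$$\operatorname{Re}W(\zeta)\ge|W(\zeta)|\cos\varphi_1=C\,(1+r_1\cos2\pi x)\prod_{j\ge2}|1+r_j\zeta|>C\prod_{j\ge1}(1-r_j)=W(-1).$$
The strict inequality holds because $\cos2\pi x>-1$ and $\prod_{j\ge2}(1-r_j)>0$. ∎

**Proof of the Proposition.** Take $v$ from Lemma 1. Put $t=y/\alpha$, $c=c_t\sqrt t$ and $w_l=e^{-\pi\alpha y(l+v)^2}$.

On $[-1,1]$, the factors of $P_t$ are positive, increasing affine functions. Each partial product therefore has nonnegative second derivative, so $P_t$ is convex and lies below its chord:
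$$P_t(\xi)\le A+B\xi\quad(-1\le\xi\le1),\qquad\text{with equality at }\xi=\pm1.$$
Here $B=\frac12\bigl(P_t(1)-P_t(-1)\bigr)>0$. By (4), (5) and Lemma 2,
$$\begin{aligned}
m(x+iy)\le F_{x+iy}(\tfrac12,v)&=c\sum_lw_l\,P_t(-\cos2\pi lx)\\
&\le c\sum_lw_l\,(A-B\cos2\pi lx)\\
&<c\sum_lw_l\,\bigl(A-B(-1)^l\bigr)\\
&=c\sum_lw_l\,P_t(-\cos\pi l)=F_{1/2+iy}(\tfrac12,v)=m(\tfrac12+iy).\qquad∎
\end{aligned}$$

## 4. Elongated lattices

**Lemma 3.** *If $y\ge\sqrt3$, then $m(x+iy)<m(\rho)$.*

*Proof.* Let $G(t)=\prod_{n\ge1}(1-e^{-2\pi nt})$, an increasing function of $t$. The triple product gives
$$\theta_t(\tfrac12)=G(t)\prod_{n\ge1}\bigl(1-e^{-(2n-1)\pi t}\bigr)^2<G(t)^3.\tag{6}$$
Since $\int_0^1\log|1+re^{2\pi iu}|\,du=0$ for $0<r<1$, it also gives
$$\int_0^1\log\theta_t(u)\,du=\log G(t).\tag{7}$$

Put $\sigma=1/(\sqrt3\,\alpha)$. A minimum is at most an average, and $\theta_t$ has mean $1$. So (5), (1) and (6) yield
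$$\alpha\,m(x+iy)\le\alpha\int_0^1F_{x+iy}(u,\tfrac12)\,du=\theta_{1/(\alpha y)}(\tfrac12)<G\bigl(\tfrac1{\alpha y}\bigr)^3\le G(\sigma)^3.$$

It remains to show that $\alpha E_{\Lambda_\rho}(z)\ge G(\sigma)^3$ for every $z$. The dual lattice $\Lambda_\rho^*=i\Lambda_\rho$ has a basis $\mu_1,\mu_2$ with
$$|k\mu_1+l\mu_2|^2=\tfrac2{\sqrt3}(k^2+kl+l^2)=\tfrac1{\sqrt3}\bigl(k^2+l^2+(k+l)^2\bigr).$$
With $a=\langle\mu_1,z\rangle$ and $b=\langle\mu_2,z\rangle$, formula (2) becomes
$$\alpha E_{\Lambda_\rho}(z)=\sum_{k,l\in\mathbb Z}e^{-\pi\sigma(k^2+l^2+(k+l)^2)}e^{2\pi i(ka+lb)}=\int_0^1\theta_\sigma(u+a)\,\theta_\sigma(u+b)\,\theta_\sigma(u)\,du.$$
The second equality follows by multiplying the three Fourier series and integrating termwise. By Jensen's inequality $\int_0^1f\ge\exp\int_0^1\log f$ and (7), the integral is at least $G(\sigma)^3$. ∎

## 5. Proof of the Theorem

The continuous function $m$ attains a maximum on the compact set
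$$K=\{x+iy:\ |x|\le\tfrac12,\ x^2+y^2\ge1,\ 0<y\le\sqrt3\},$$
which contains $\rho$. By reduction of lattices and Lemma 3, this is the maximum over all lattices of density one, and every maximizing lattice is a rotation of some $\Lambda_\tau$ with $\tau\in K$.

Let $\tau=x+iy\in K$ be a maximizer. Then $\frac{\sqrt3}2\le y\le\sqrt3$, so the Proposition forces $x=\pm\frac12$. Since $\Lambda_{\tau+1}=\Lambda_\tau$, we may take $x=\frac12$.

The point
$$-\frac1\tau=-\frac1{2|\tau|^2}+i\,\frac{y}{y^2+\frac14}$$
represents a rotation of the same lattice, so it also maximizes $m$. Its imaginary part is at least $\frac12$: this is equivalent to $|y-1|\le\frac{\sqrt3}2$, which holds for $\frac{\sqrt3}2\le y\le\sqrt3$. By the Proposition again,
$$-\frac1{2|\tau|^2}\in\frac12+\mathbb Z.$$
Since $|\tau|\ge1$, this forces $|\tau|=1$, that is, $\tau=\rho$. Hence the maximizing lattices are exactly the rotations of $\Lambda_\rho$. ∎

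**Remark.** The point supplied by Lemma 1 may depend on $\alpha$. The auxiliary Theorem 2.2 of [BFS] provides a comparison point independent of $\alpha$, which matters when one passes to superpositions of Gaussians. The Theorem does not require that statement, and we do not reprove it.
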